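\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the asymptotics of the smallest eigenvalues\\
of the continuous Anderson Hamiltonian in $d\le 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsu and Labb\'e proved that the $n$-th Dirichlet eigenvalue of the Anderson
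Hamiltonian with white noise potential on $(-L/2,L/2)^d$, $d\le 3$, is almost
surely equivalent to $-(C_d\log L)^{1/(2-d/2)}$, where $C_d$ is explicit in terms
of the Gagliardo--Nirenberg constant. We give a short proof in all three
dimensions. It takes from the construction of the operator only the definition
of the eigenvalues as limits. It uses no regularity structure, no enhanced noise
and no large deviation principle, and the values of the renormalisation
constants play no role. We show that the ground state on a small torus is nearly
constant, uniformly in the mollification. The sharp tails then follow from
Gaussian isoperimetry and the Cameron--Martin formula.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\xi$ be a white noise on $\R^d$, with $d\in\{1,2,3\}$. This note concerns
the bottom of the spectrum, for large $L$, of the Anderson Hamiltonian
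\[
\mathcal H_L=-\Delta+\xi\quad\text{on } Q_L:=(-L/2,L/2)^d
\]
with Dirichlet boundary conditions.

Since $\xi$ is not a function, $\mathcal H_L$ is defined by approximation. For a
box $Q$ and a bounded potential $V$, write $\lambda_n(Q,V)$ for the $n$-th
Dirichlet eigenvalue of $-\Delta+V$ on $Q$. Let $\phi\ge0$ be smooth, even, of
integral one and supported in the unit ball. Put
$\phi_\eps=\eps^{-d}\phi(\cdot/\eps)$ and $\xi_\eps=\xi*\phi_\eps$. There are
deterministic constants $C_\eps$ such that, for all $n\ge 1$ and $L\ge1$,
\begin{equation}\label{eq:def}
\lambda_n(Q_L,\xi_\eps+C_\eps)\longrightarrow\lambda_{n,L}\in\R
\qquad\text{in probability as }\eps\downarrow0 ,
\end{equation}
and the limits are the eigenvalues of $\mathcal H_L$. This is the construction
of Labb\'e \cite[Theorem 1]{Lab19}; see also \cite{AC15,GUZ20,MvZ22}. Up to an
additive constant the limit does not depend on the mollifier \cite{MvZ22}, so
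taking $\phi\ge 0$ is no restriction. An almost sure statement as $L\to\infty$
requires a version of the process $L\mapsto\lambda_{n,L}$. We take any version
that is non-increasing in $L$, as the left-hand side of \eqref{eq:def} is. The
version used in \cite{HsL23}, an almost sure limit along one sequence $\eps_k$
for all boxes at once, has this property. Nothing else about $\mathcal H_L$ will
be used.

Let $\kappa_d$ be the smallest constant in the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\|f\|_{4}\le\kappa_d\,\|\nabla f\|_{2}^{d/4}\,\|f\|_{2}^{1-d/4},
\qquad f\in H^1(\R^d),
\end{equation}
where $\|\cdot\|_p$ is the $L^p$ norm, and set
\[
C_d:=\frac{d^{1+d/2}(4-d)^{2-d/2}}{8}\,\kappa_d^4,\qquad \rho:=\frac d{C_d}.
\]
Our aim is a simple proof of the following result.

\begin{theorem}[Hsu and Labb\'e \cite{HsL23}]\label{thm:main}
For $d\in\{1,2,3\}$ and $n\ge1$, almost surely
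\[
\lambda_{n,L}\sim-(C_d\log L)^{\frac1{2-d/2}}\qquad\text{as }L\to\infty .
\]
\end{theorem}

In dimension $1$ much finer results are known \cite{McK94,DL20}. Dimension $2$
was first treated by Chouk and van Zuijlen \cite{CvZ21}, and dimension $3$ in
\cite{HsL23}. As in these last two works, the theorem is deduced from a tail
estimate.

\begin{theorem}\label{thm:tail}
Let $\eta\in(0,1)$ and $n\ge1$. There is $x_0>0$ such that for all $L\ge1$ and
$x\ge x_0$,
\begin{equation}\label{eq:tail}
1-L^de^{-(1-\eta)\rho x^{2-d/2}}\le\P(\lambda_{n,L}\ge-x)
\le n\exp\Big(-L^de^{-(1+\eta)\rho x^{2-d/2}}\Big).
\end{equation}
\end{theorem}

Remark \ref{rk:LLL} compares this with the tail estimate stated in
\cite{HsL23}.

The earlier proofs rescale the problem to a weak noise and lift the noise to a
family of renormalised stochastic objects. They then transfer a large deviation
principle for this family to the eigenvalue, through the continuity of the
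construction. In \cite{CvZ21} this is done with paracontrolled distributions,
and in \cite{HsL23} with regularity structures and the theorem of Hairer and
Weber \cite{HW15}. In dimension $2$, Hsu \cite{Hsu25} has a lighter construction
of the operator, allowing a magnetic field, whose tail estimate still rests on a
large deviation principle for the lifted noise.

We work with the smooth potential $\xi_\eps$ throughout, and the proof has two
parts.
\begin{enumerate}
\item Suppose that $-\Delta w+Vw=\mu w$ has a positive, nearly constant solution
on a box. After conjugation by $w$, the operator $-\Delta+V+h$ is comparable to
$-\Delta+\mu+h$, for every $h$ and however large $V$ is. If this holds with
probability $1/2$, the two classical inequalities for shifts of a Gaussian
measure give matching tail bounds with the constant $\rho$.
\item Such a solution is provided by the ground state on a small torus. While it
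is nearly constant, its derivative in the noise solves a uniformly elliptic
equation and is small, so two independent samples are close. By symmetry, two
samples can only be close if they are nearly constant. A continuity argument in
the strength of the noise closes this loop.
\end{enumerate}

Several ingredients are borrowed. The division into boxes follows G\"artner and
K\"onig \cite{GK00}. Its use here, the variational problem \eqref{eq:S} and the
final Borel--Cantelli argument are as in \cite{CvZ21,HsL23}. A Cameron--Martin
shift gives the lower tail bound in \cite{Lab19}, with a non-sharp constant.
Isoperimetry is used for tails of functionals of Gaussian rough paths in
\cite{FO10}. Conjugation by an exponential was introduced in this subject in
\cite{HaL15}, and is used to construct the operator in \cite{GUZ20,MvZ22,MO23}.
There the exponent is built from renormalised polynomials in the noise, whereas
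we use an exact ground state; for the ground state transform of the Anderson
operator see \cite{BDM25}. The interpolation between two samples is that of
Maurey and Pisier \cite{Pis86}. Replacing diagrams by a derivative in the noise
and a symmetry is in the spirit of \cite{LOTT21}. What we believe to be new is
the direct estimate on the ground state in part 2, and its combination with
part 1.

Section \ref{sec:proofs} proves both theorems from one estimate, Proposition
\ref{prop:flat}. That estimate is proved in Section \ref{sec:flat}.

\section{Proofs of the main theorems}\label{sec:proofs}

We first gather standard facts and state the flatness estimate. We then derive
the tails on one small box, and finally pass to large boxes and to the limit
$\eps\downarrow0$.

\subsection{Standard facts}

\begin{lemma}[Division into boxes]\label{lem:boxes}
Let $r\in(0,1]$. There is $K=K(r)$ such that for all $L\ge1$ and all continuous
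$V$ on $\R^d$:
\begin{enumerate}
\item $\lambda_n(Q_L,V)\le\max_i\lambda_1(Q_{(i)},V)$ for any disjoint boxes
$Q_{(1)},\dots,Q_{(n)}\subset Q_L$;
\item $\lambda_1(Q_L,V)\ge\min_k\lambda_1(\frac r2k+Q_r,V)-K$, where $k$ runs over
the at most $(5L/r)^d$ points of $\Z^d$ for which $\frac r2k+Q_r$ meets $Q_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is the min-max formula. For the second, choose
$\chi\in C_c^\infty(Q_r)$ whose translates $\chi_k=\chi(\cdot-\frac r2k)$ satisfy
$\sum_k\chi_k^2=1$, and let $K=\sup\sum_k|\nabla\chi_k|^2$. For
$\psi\in C_c^\infty(Q_L)$ we have
$\sum_k|\nabla(\chi_k\psi)|^2=|\nabla\psi|^2+\psi^2\sum_k|\nabla\chi_k|^2$. Hence
\[
\int|\nabla\psi|^2+(V+K)\psi^2\ge\sum_k\int|\nabla(\chi_k\psi)|^2+V(\chi_k\psi)^2
\ge\min_k\lambda_1(\tfrac r2k+Q_r,V)\int\psi^2 .\qedhere
\]
\end{proof}

The constant $\rho$ enters through the function
\begin{equation}\label{eq:S}
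S(t):=\sup_{v\in C_c^\infty(\R^d),\ \|v\|_2=1}\big(t\|v\|_4^2-\|\nabla v\|_2^2\big)
=\sup_{y\ge0}\big(t\kappa_d^2\,y^{d/4}-y\big),\qquad t\ge0 .
\end{equation}
The two suprema agree because the dilation $v\mapsto s^{d/2}v(s\,\cdot)$
preserves $\|v\|_2$ and the ratio of the two sides of \eqref{eq:GN}, while it
multiplies $y=\|\nabla v\|_2^2$ by $s^2$. Maximising in $y$ gives
$S(t)=\frac{4-d}4(\frac d4)^{d/(4-d)}(t\kappa_d^2)^{4/(4-d)}$, that is,
\begin{equation}\label{eq:rho}
\tfrac12t^2=\rho\,S(t)^{2-d/2}.
\end{equation}

We take $\xi$ to be the canonical variable on $\mathcal S'(\R^d)$, so that events
are sets of distributions. Let $A$ be an event with $\P(A)\ge1/2$. The Gaussian
isoperimetric inequality (\cite{Bor75}, \cite[Section 4.3]{Bog98}) implies that
for $t\ge0$ and any event $E$,
\begin{equation}\label{eq:borell}
E\cap\big(A+\{h\in L^2(\R^d):\|h\|_2\le t\}\big)=\emptyset
\quad\Longrightarrow\quad\P(E)\le e^{-t^2/2}.
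\end{equation}
The Cameron--Martin formula \cite[Section 2.4]{Bog98} gives, for
$h\in L^2(\R^d)$,
\begin{equation}\label{eq:CM}
\P(\xi-h\in A)=\E\big[\mathbf 1_A\,e^{-\langle\xi,h\rangle-\|h\|_2^2/2}\big]
\ge\tfrac14\,e^{-\|h\|_2-\|h\|_2^2/2},
\end{equation}
where the inequality holds because $\P(\langle\xi,h\rangle>\|h\|_2)\le1/4$.

\subsection{A flatness estimate}

\begin{definition}
Let $\delta\in(0,1)$. A smooth potential $V$ on $\R^d$ is \emph{$\delta$-flat on
$Q_r$} if there are a smooth positive function $w$ on $Q_r$ and a number $\mu$
such that
\[
-\Delta w+Vw=\mu w,\qquad 1\le w^2\le1+\delta,\qquad|\mu|\le r^{-2}.
\]
\end{definition}

No boundary condition is imposed on $w$, and no bound on $V$.

\begin{proposition}[See Section \ref{sec:flat}]\label{prop:flat}
For each $\delta\in(0,1)$ there is $r_0>0$ with the following property. For all
$r\le r_0$ and $\eps<r/2$, there are a deterministic constant $m_\eps$ and an
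event $A_\eps$ with $\P(A_\eps)\ge1/2$ on which $\xi_\eps-m_\eps$ is $\delta$-flat
on $Q_r$.
\end{proposition}

The constants $m_\eps$ may depend on $\delta$ and $r$. They will serve as
renormalisation constants until the end of the proof of Theorem \ref{thm:tail}.

\subsection{Tail estimates on a small box}

A flat potential responds to perturbations almost as the zero potential does.

\begin{lemma}\label{lem:det}
Let $V$ be $\delta$-flat on $Q_r$.
\begin{enumerate}
\item For every bounded $h\in L^2(\R^d)$,
\[
\lambda_1(Q_r,V+h)\ge-r^{-2}-S\big((1+\delta)\|h\|_2\big).
\]
\item For every $t\ge t_0(\delta,r)$ there is $h_t\in C_c^\infty(Q_r)$, not
depending on $V$, such that $\|h_t\|_2=(1+\delta)t$ and
\[
\lambda_1(Q_r,V+h_t)\le r^{-2}-(1-\delta)S(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in C_c^\infty(Q_r)$ we have
$|\nabla(wv)|^2=w^2|\nabla v|^2+\nabla w\cdot\nabla(wv^2)$. Integrating by parts
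and using the equation for $w$, we obtain the ground state representation
\begin{equation}\label{eq:gs}
\lambda_1(Q_r,V+h)=\mu+\inf_{v\in C_c^\infty(Q_r)\setminus\{0\}}
\frac{\int w^2(|\nabla v|^2+hv^2)}{\int w^2v^2}.
\end{equation}

1. Normalise $\int w^2v^2=1$, so that $\|v\|_2\le1$, and put $y=\|\nabla v\|_2^2$.
By Cauchy--Schwarz and \eqref{eq:GN}, the numerator in \eqref{eq:gs} is at least
\[
y-(1+\delta)\|h\|_2\|v\|_4^2\ge y-(1+\delta)\|h\|_2\,\kappa_d^2\,y^{d/4}
\ge-S\big((1+\delta)\|h\|_2\big).
\]

2. Fix $u\in C_c^\infty(\R^d)$ with $\|u\|_2=1$ and
$\|u\|_4^2-\|\nabla u\|_2^2\ge(1-\delta)S(1)$. Let $v=s^{d/2}u(s\,\cdot)$, where
$s^{2-d/2}=t$. For large $t$ this function is supported in $Q_r$, and
\[
t\|v\|_4^2-\|\nabla v\|_2^2=s^2\big(\|u\|_4^2-\|\nabla u\|_2^2\big)
\ge(1-\delta)s^2S(1)=(1-\delta)S(t).
\]
Take $h_t=-(1+\delta)t\,v^2/\|v\|_4^2$. The numerator in \eqref{eq:gs} is then at
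most
\[
(1+\delta)\big(\|\nabla v\|_2^2-t\|v\|_4^2\big)\le-(1+\delta)(1-\delta)S(t),
\]
and the denominator is at most $1+\delta$.
\end{proof}

\begin{proposition}\label{prop:small}
Let $\eta\in(0,1)$. For every small enough $r$ there are constants
$(m_\eps)_{\eps<r/2}$ and $x_1>0$ such that
$p_\eps(x):=\P(\lambda_1(Q_r,\xi_\eps-m_\eps)<-x)$ satisfies
\[
e^{-(1+\eta)\rho x^{2-d/2}}\le p_\eps(x)\le e^{-(1-\eta)\rho x^{2-d/2}}
\]
for every $x\ge x_1$ and all $\eps$ small enough, depending on $x$.
\end{proposition}

\begin{proof}
Choose $\delta$ with $(1+\delta)^{-2}>1-\eta$ and
$(1+\delta)^2(1-\delta)^{-2}<1+\eta$. Take $r\le r_0$, $m_\eps$ and $A_\eps$ from
Proposition \ref{prop:flat}. If $\xi-h\in A_\eps$, then
$\xi_\eps-m_\eps=V+h*\phi_\eps$ with $V$ a $\delta$-flat potential on $Q_r$.

\emph{Upper bound.} Define $t$ by $S((1+\delta)t)=x-r^{-2}$. Suppose that
$\xi-h\in A_\eps$ for some $h$ with $\|h\|_2\le t$. Then $\|h*\phi_\eps\|_2\le t$,
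so $\lambda_1(Q_r,\xi_\eps-m_\eps)\ge-x$ by item 1 of Lemma \ref{lem:det}. By
\eqref{eq:borell} and \eqref{eq:rho},
\[
p_\eps(x)\le e^{-t^2/2}=\exp\big(-(1+\delta)^{-2}\rho\,(x-r^{-2})^{2-d/2}\big).
\]

\emph{Lower bound.} Now define $t$ by $(1-\delta)S(t)=x+r^{-2}+1$, and take $\eps$
so small that $\|h_t*\phi_\eps-h_t\|_\infty<1$. If $\xi-h_t\in A_\eps$, then
$\lambda_1(Q_r,\xi_\eps-m_\eps)<-x$ by item 2 of Lemma \ref{lem:det}. By
\eqref{eq:CM} and \eqref{eq:rho},
\[
p_\eps(x)\ge\tfrac14e^{-\|h_t\|_2-\|h_t\|_2^2/2},\qquad
\tfrac12\|h_t\|_2^2=(1+\delta)^2\rho\Big(\frac{x+r^{-2}+1}{1-\delta}\Big)^{2-d/2}.
\]
By the choice of $\delta$, these two bounds imply the claim for large $x$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:tail}}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Apply Proposition \ref{prop:small} with $\eta/2$ in place of $\eta$ and with a
fixed $r\le1/(8n)$. Write $V_\eps=\xi_\eps-m_\eps$.

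The box $Q_L$ contains $\lfloor L/(2r)\rfloor^d\ge n\lceil L^d\rceil$ translates
of $Q_r$ at mutual distance at least $r$. Since $\eps<r/2$, their principal
eigenvalues are independent and identically distributed. Form $n$ disjoint
groups of $\lceil L^d\rceil$ such boxes. If each group has a box with principal
eigenvalue below $-x$, then $\lambda_n(Q_L,V_\eps)<-x$ by item 1 of Lemma
\ref{lem:boxes}. This gives the second inequality in
\begin{equation}\label{eq:eps}
1-(5L/r)^d\,p_\eps(x-K)\le\P\big(\lambda_n(Q_L,V_\eps)\ge-x\big)
\le n\exp\big(-L^dp_\eps(x)\big).
\end{equation}
The first follows from $\lambda_n\ge\lambda_1$, item 2 of the same lemma and a
union bound.

We claim that $b_\eps:=C_\eps+m_\eps$ stays bounded as $\eps\downarrow0$. The
bounds \eqref{eq:eps} also hold with $1$ in place of $n$. Taking $L=2$ and a
fixed large $x$, we see from Proposition \ref{prop:small} that
$\P(\lambda_1(Q_2,V_\eps)\ge-x)$ stays away from $0$ and $1$. On the other hand,
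\[
\lambda_1(Q_2,V_\eps)=\lambda_1(Q_2,\xi_\eps+C_\eps)-b_\eps .
\]
If $b_\eps$ tended to $\pm\infty$ along a sequence, then by \eqref{eq:def} this
probability would tend to $0$ or $1$. The claim follows.

Fix $B>\limsup_{\eps\downarrow0}|b_\eps|$. By \eqref{eq:def},
$\P(|\lambda_n(Q_L,V_\eps)-\lambda_{n,L}|>B)\to0$ for each $L$. We apply
\eqref{eq:eps} at $x-B$ and at $x+B$, and let $\eps\downarrow0$. For
$x\ge x_1+B+K$ this yields
\begin{align*}
\P(\lambda_{n,L}\ge-x)&\ge1-(5L/r)^de^{-(1-\eta/2)\rho(x-B-K)^{2-d/2}},\\
\P(\lambda_{n,L}\ge-x)&\le n\exp\Big(-L^de^{-(1+\eta/2)\rho(x+B)^{2-d/2}}\Big).
\end{align*}
As $r$, $B$ and $K$ depend on neither $L$ nor $x$, this implies \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma\in(0,1)$ and $x_\pm(L)=((1\pm\sigma)C_d\log L)^{1/(2-d/2)}$, so that
$\rho\,x_\pm(L)^{2-d/2}=(1\pm\sigma)d\log L$. Theorem \ref{thm:tail} with
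$\eta=\sigma/2$ gives, for large $L$,
\[
\P\big(\lambda_{n,L}<-x_+(L)\big)\le L^{-d\sigma(1-\sigma)/2},\qquad
\P\big(\lambda_{n,L}\ge-x_-(L)\big)\le n\exp\big(-L^{d\sigma/2}\big).
\]
Both bounds are summable along $L=2^j$. By the Borel--Cantelli lemma, and since
$\sigma$ is arbitrary, the asymptotics hold almost surely along this sequence.
They extend to all $L$ because $L\mapsto\lambda_{n,L}$ is non-increasing and
$\log2^{j+1}\sim\log2^j$.
\end{proof}

\begin{remark}\label{rk:LLL}
The lower bound in \eqref{eq:tail} can be improved to
$\exp(-L^de^{-(1-\eta)\rho x^{2-d/2}})$, although Theorem \ref{thm:main} does not
need this. Consider $N$ events of probability at most $q\le1/4$, each independent
of the family of all the others except at most $D$, and assume
$(1-2q)^D\ge1/2$. By the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS16}, none of
them occurs with probability at least $(1-2q)^N\ge e^{-4qN}$. It suffices to use
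this instead of the union bound in \eqref{eq:eps}, with $q=p_\eps(x-K)$ and
$D=7^d$. For $n=1$ we thus recover \cite[Theorem 2]{HsL23}, whose prefactors
$\gamma_ix^{d/2}$ are absorbed by a change of $\eta$. For $n\ge2$ the upper bound
is stated there without the factor $n$, and we do not claim that form.
\end{remark}

\section{The periodic ground state and the flatness estimate}\label{sec:flat}

Let $\T=\R^d/\Z^d$, and write $\osc g=\max g-\min g$ for a continuous function $g$
on $\T$. This is a seminorm. For smooth $V$ on $\T$, the lowest eigenvalue
$\mu=\mu(V)$ of $-\Delta+V$ is simple and has a smooth positive eigenfunction. We
write this eigenfunction as $e^W$, where $W=W(V)$ is normalised by $\int W=0$.
Then
\begin{equation}\label{eq:W}
-\Delta W-|\nabla W|^2+V=\mu .
\end{equation}

We call $\zeta$ a \emph{standard field} if it is a smooth, centred, stationary
Gaussian field on $\T$ with $\E\langle\zeta,f\rangle^2\le\|f\|_2^2$ for all
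$f\in L^2(\T)$. The constants below do not depend on the choice of the standard
field. This is the source of the uniformity in $\eps$.

\subsection{The derivative in the potential}

By the perturbation theory of a simple eigenvalue and elliptic regularity,
$(W,\mu)$ depends smoothly on $V$. Differentiating \eqref{eq:W}, we find that its
derivative $(U,\nu)$ in a smooth direction $f$ is given by
\begin{equation}\label{eq:lin}
\dv(a\nabla U)=a(f-\nu),\qquad\int U=0,\qquad\nu=\frac{\int af}{\int a},
\qquad\text{where }a=e^{2W}.
\end{equation}
The potential $V$ enters this equation only through $a$. Set
$D_V(f):=\osc U+|\nu|$.

\begin{lemma}\label{lem:lin}
There are $\delta_0\in(0,1)$ and $C_0>0$, depending only on $d$, such that
$\E\,D_V(\zeta)\le C_0$ for every standard field $\zeta$ and every deterministic
smooth $V$ with $\osc W(V)\le2\delta_0$.
\end{lemma}

\begin{proof}
We write $C$ for constants depending only on $d$. Since $\int W=0$, we have
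$\|a-1\|_\infty\le e^{4\delta_0}-1$. In particular $|\nu|\le C\|f\|_2$. Rewrite
\eqref{eq:lin} as
\[
\nabla U=\nabla\Delta^{-1}\big(a(f-\nu)\big)
-\nabla\Delta^{-1}\dv\big((a-1)\nabla U\big).
\]
As $d\le3$, the operator $\nabla\Delta^{-1}$ maps $L^2$ functions of mean zero
boundedly into $H^1\subset L^6$. The operator $\nabla\Delta^{-1}\dv$, a matrix of
products of Riesz transforms, is bounded on $L^6(\T)$. Hence
\[
\|\nabla U\|_6\le C\|f\|_2+C\|a-1\|_\infty\|\nabla U\|_6 ,
\]
and the last term can be absorbed if $\delta_0$ is small. Morrey's inequality,
again with $d\le3$, gives
\[
|U(x)-U(y)|\le C\|f\|_2\,|x-y|^{1/2}.
\]
Thus $U(x)-U(y)$ and $\nu$ are linear functionals of $f$ whose norms on $L^2$ are
at most $C|x-y|^{1/2}$ and $C$. For $f=\zeta$ they are therefore centred Gaussian
variables with variances at most $C|x-y|$ and $C$. In particular
$\E|U(x)-U(y)|^8\le C|x-y|^4$. Since $4>d$, Kolmogorov's continuity criterion
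gives $\E\osc U\le C$.
\end{proof}

\subsection{A continuity argument}

\begin{lemma}\label{lem:boot}
Let $\delta\in(0,\delta_0]$ and $\beta_0=\delta/(64C_0)$. For every standard field
$\zeta$ and every $\beta\in[0,\beta_0]$ there is a deterministic $m\in\R$ such
that
\[
\P\big(\osc W(\beta\zeta)\le\delta,\ |\mu(\beta\zeta)-m|\le\delta\big)\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
Let $\zeta'$ be an independent copy of $\zeta$. Write $(W,\mu)$ and $(W',\mu')$
for the pairs associated with $\beta\zeta$ and $\beta\zeta'$, and set
\[
q(\beta)=\P(\osc W>\delta),\qquad\bar q(\beta)=\P(\osc W\ge\delta).
\]

\emph{Step 1: two samples are close.} For $\theta\in[0,\pi/2]$ let
\[
\zeta_\theta=\zeta\cos\theta+\zeta'\sin\theta,\qquad
\dot\zeta_\theta=-\zeta\sin\theta+\zeta'\cos\theta,\qquad
W_\theta=W(\beta\zeta_\theta).
\]
For each $\theta$, the fields $\zeta_\theta$ and $\dot\zeta_\theta$ are independent
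copies of $\zeta$. Consider
\[
J=\beta\int_0^{\pi/2}D_{\beta\zeta_\theta}(\dot\zeta_\theta)\,
\mathbf 1_{\{\osc W_\theta\le2\delta\}}\,d\theta .
\]
Lemma \ref{lem:lin}, applied conditionally on $\zeta_\theta$, gives
$\E J\le2\beta C_0$. Hence $\P(J\ge\delta)\le1/32$.

Suppose that $J<\delta$ and $\osc W\le\delta$. If $\osc W_\theta$ reached
$2\delta$, then at the first such $\theta$ we would have
$\delta\le\osc(W_\theta-W)\le J$, which is impossible. So the indicator in $J$
equals one along the whole path, and
\[
\osc(W-W')+|\mu-\mu'|\le J<\delta .
\]
The same holds if $J<\delta$ and $\osc W'\le\delta$, by starting from the other
end. Since $W$ and $W'$ are independent, we obtain
\begin{equation}\label{eq:close}
\P\big(\osc(W-W')+|\mu-\mu'|\ge\delta\big)\le q(\beta)^2+\tfrac1{32}.
\end{equation}

\emph{Step 2: symmetrisation.} Fix $x,y\in\T$. The covariance function of
$\zeta'$ is even, so the reflection $z\mapsto x+y-z$ preserves the law of
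$\zeta'$, and hence that of $W'$. It exchanges $x$ and $y$, so
$\P(W'(x)\le W'(y))\ge1/2$. Now condition on $W$, and let $x$ and $y$ be points
where $W$ is maximal and minimal. With conditional probability at least $1/2$,
\[
\osc(W-W')\ge W(x)-W(y)-\big(W'(x)-W'(y)\big)\ge\osc W .
\]
Together with \eqref{eq:close}, this gives
\begin{equation}\label{eq:quad}
\bar q(\beta)\le2\,\P\big(\osc(W-W')\ge\delta\big)\le2q(\beta)^2+\tfrac1{16}.
\end{equation}

\emph{Step 3: continuity in $\beta$.} By \eqref{eq:quad} and $q\le\bar q$, the
sets $\{q\le1/4\}$ and $\{\bar q<1/4\}$ coincide in $[0,\beta_0]$. The map
$\beta\mapsto\osc W(\beta\zeta)$ is continuous, so Fatou's lemma shows that $q$ is
lower and $\bar q$ is upper semicontinuous. This set is therefore both closed and
open. It contains $0$ because $W(0)=0$. Hence $q\le1/4$ on all of $[0,\beta_0]$.

Finally, \eqref{eq:close} now gives $\P(|\mu-\mu'|\ge\delta)\le1/4$. By Fubini's
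theorem, some value $m$ of $\mu'$ satisfies $\P(|\mu-m|\ge\delta)\le1/4$. With
$q(\beta)\le1/4$, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flat}}

Choose $\delta'\in(0,\delta_0]$ with $e^{2\delta'}\le1+\delta$. Put $\ell=2r$ and
$\beta=\ell^{2-d/2}$. Since $d<4$, we have $\beta\le\delta'/(64C_0)$ for all $r$
below some $r_0=r_0(\delta)$.

Let $\tilde\xi$ be the $\ell$-periodic extension of the restriction of $\xi$ to
$Q_\ell$. It is a white noise on the torus $\R^d/\ell\Z^d$. For $\eps<r/2$, the
field $\tilde\xi_\eps=\tilde\xi*\phi_\eps$ coincides almost surely with $\xi_\eps$
on $Q_r$. The field $\zeta(x)=\ell^{d/2}\tilde\xi_\eps(\ell x)$ is a white noise
on $\T$ convolved with $\phi_{\eps/\ell}$, so it is standard. Moreover
$\beta\zeta(x)=\ell^2\tilde\xi_\eps(\ell x)$.

Apply Lemma \ref{lem:boot} with $\delta'$. Let $A_\eps$ be the event it provides,
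with the null set above removed, and let $m_\eps=m/\ell^2$. With
$W=W(\beta\zeta)$ and $\mu=\mu(\beta\zeta)$, define
\[
w(x)=\exp\big(W(x/\ell)-\min W\big).
\]
On $A_\eps$ we have $1\le w^2\le e^{2\delta'}\le1+\delta$ and
\[
-\Delta w+(\xi_\eps-m_\eps)w=\frac{\mu-m}{\ell^2}\,w\quad\text{on }Q_r,
\qquad\frac{|\mu-m|}{\ell^2}\le r^{-2}.
\]
Thus $\xi_\eps-m_\eps$ is $\delta$-flat on $Q_r$. \qed

\end{document}
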